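\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\End}{\mathcal{E}\mathit{nd}}

\begin{document}

\title[Nonvanishing for nef anticanonical bundle]{A short proof of numerical Nonvanishing for threefolds with nef anticanonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

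\begin{abstract}
We give a short proof of the theorem of Lazi\'c, Matsumura, Peternell, Tsakanikas and Xie on numerical Nonvanishing for log canonical threefold pairs $(X,\Delta)$ with ${-}(K_X+\Delta)$ nef. It rests on a vanishing theorem for nef divisors which are not numerically effective, and it uses neither generalised pairs nor the structure theory of varieties with nef anticanonical bundle.
\end{abstract}

\maketitle

\begingroup
\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents
\endgroup

\section{Introduction}

The Nonvanishing theorem for complex threefolds produces a section of some multiple of a nef log canonical divisor $K_X+\Delta$ \cite{Miy87,Miy88,KMM94}. Lazi\'c, Matsumura, Peternell, Tsakanikas and Xie discovered that a numerical version of it survives when the sign is reversed. The purpose of this paper is to give a short proof of their result \cite[Theorem A]{LMPTX}. We call a divisor \emph{num-effective} if it is numerically equivalent to an effective $\R$-Cartier $\R$-divisor.

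\begin{thmA}\label{thm:main}
Let $X$ be a normal projective threefold which is $\Q$-factorial or has rational singularities. Let $\Delta$ be an effective $\R$-divisor on $X$ such that $(X,\Delta)$ is log canonical and ${-}(K_X+\Delta)$ is nef. Then:
\begin{enumerate}[\normalfont (a)]
\item the divisor ${-}(K_X+\Delta)$ is num-effective,
\item every nef Cartier divisor on $X$ is num-effective, provided that $X$ is uniruled.
\end{enumerate}
\end{thmA}

The proof in \cite{LMPTX} has three large parts. The first is a reduction to rationally connected varieties, by means of the structure theorem of Matsumura and Wang \cite{MW21}, Shafarevich maps and linear representations of fundamental groups. The second deals with numerical dimension $1$, and combines the Hard Lefschetz theorem with multiplier ideals and the positivity of tensor powers of the tangent sheaf. The third treats boundaries and arbitrary nef divisors through the Minimal Model Program and the canonical bundle formula for generalised pairs.

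None of these tools appears below. What makes this possible is the following vanishing theorem, in which nothing is assumed about the canonical class.

\begin{thmA}\label{thm:vanishing}
Let $X$ be a normal, $\Q$-factorial, projective variety of dimension at least $2$, and let $L$ be a nef $\Q$-divisor on $X$ which is not num-effective. Then there is at most one number $t>0$ for which there exists an integral Weil divisor $M\equiv tL$ with
$$H^1\big(X,\OO_X({-}M)\big)\neq0.$$
\end{thmA}

\medskip

\noindent{\sc Overview of techniques and related work.}
The proof of Theorem \ref{thm:main} has two parts.

Assume first that $X$ is terminal, that $\Delta=0$, and that $L={-}K_X$ is not num-effective. For $m$ large and divisible, Theorem \ref{thm:vanishing} shows that $mL$ and $K_X+mL$ have no cohomology in even degrees. On the other hand, the sum of their Euler characteristics is non-negative, since $c_1(X)\cdot c_2(X)\geq0$. This forces $\chi(X,\OO_X)=0$, and it forces all numerically trivial twists of $mL$ to have no cohomology at all. The Fourier--Mukai transform on the Albanese variety then gives a contradiction. The argument does not depend on the numerical dimension of $L$, nor on whether $X$ is rationally connected.

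The general case is reduced to this one by running the classical $K_X$-MMP for terminal threefolds. We only have to understand nef divisors on the base of the resulting Mori fibre space, and this is done by a computation on a ruled surface.

Besides the threefold MMP, the classification of surfaces and Kawamata--Viehweg vanishing, the substantial inputs are the theorem of Uhlenbeck and Yau \cite{UY86}, the theorem of Mukai \cite{Muk81}, and the inequality $c_1\cdot c_2\geq0$ of Keel, Matsuki and McKernan \cite{KMM04}. A more general form of this inequality, due to Ou \cite{Ou23}, is an input in \cite{LMPTX} as well. No result of \cite{LMPTX} is used.

Several ideas are borrowed. The use of Riemann--Roch together with the positivity of $c_2$, and of Hermite--Einstein metrics on extensions of rank two, goes back to Miyaoka's work on minimal threefolds \cite{Miy87,Miy88}. The stability of the extension in Section \ref{sec:vanishing} follows by an argument in the style of Reider \cite{Rei88}. The same stability statement is \cite[Lemma 3.1]{Du26}, where Du uses it to bound $h^1$ in positive characteristic. The point of our proof of Theorem \ref{thm:vanishing} is to compare the flat structures attached to two different values of $t$. In the presence of a sign condition on the canonical class, related vanishing statements were obtained by other methods in \cite{LP18} and \cite[Section 5]{LMPTX}. We use the Fourier--Mukai transform as Birkar and Chen do in \cite[Section 4]{BC15}. Section \ref{sec:surfaces} is a variant of the argument of Han and Liu for surfaces \cite{HL20}, and the comparison of coefficients which ends the proof of Theorem \ref{thm:main} is taken from \cite[Section 8]{LMPTX}.

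For klt pairs, M\"uller \cite{Mul23} has shown that even $\kappa\big(X,{-}(K_X+\Delta)\big)\geq0$; his proof builds on \cite{LMPTX} and \cite{MW21}. We do not address this refinement, nor the results of \cite{LMPTX} in higher dimensions.

\section{Preliminaries}\label{sec:prelim}

All varieties are normal, projective and defined over $\C$, and our terminology is that of \cite{KM98}. A \emph{boundary} is a divisor with coefficients in $[0,1]$.

\subsection{The Hodge index theorem}

Let $H$ be an ample divisor on a variety $X$ of dimension $n\geq2$, and set
$$(D,D'):=D\cdot D'\cdot H^{n-2}.$$
By the Hodge index theorem \cite[Expos\'e XIII, \S7]{SGA6}, this form on $N^1(X)_\R$ is nondegenerate with exactly one positive eigenvalue. The following lemma is an immediate consequence.

\begin{lem}\label{lem:hodge}
Let $L\not\equiv0$ be a nef divisor with $(L,L)=0$, and let $D$ be an $\R$-Cartier $\R$-divisor with $(D,D)\geq0$.
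\begin{enumerate}[\normalfont (a)]
\item If $(D,H)\geq0$, then $(D,L)\geq0$.
\item If $(D,L)=0$, then $D\equiv cL$ for some $c\in\R$. If moreover $D$ is effective and non-zero, then $c>0$, and hence $L$ is num-effective.
\end{enumerate}
\end{lem}

\subsection{Num-effectivity}

Big divisors and numerically trivial divisors are num-effective, and num-effectivity is preserved by sums and by pullbacks under surjective morphisms. We need the following well-known converse.

\begin{lem}\label{lem:descent}
Let $h\colon Y\to X$ be a generically finite surjective morphism. Assume that $X$ is $\Q$-factorial, or that $h$ is birational and $X$ has rational singularities. If $D$ is an $\R$-Cartier $\R$-divisor on $X$ such that $h^*D$ is num-effective, then $D$ is num-effective.
\end{lem}

\begin{proof}
We may assume that $Y$ is smooth and $\dim X\geq2$. Write $h^*D+E=G$ with $E\equiv0$ and $G\geq0$. Then $(\deg h)D+h_*E=h_*G$, so it suffices to show that $h_*E$ is $\R$-Cartier and numerically trivial.

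If $X$ is $\Q$-factorial, then the projection formula gives $(h_*E,D')=0$ for every divisor $D'$ on $X$, hence $h_*E\equiv0$. In the other case, the map $h^*\colon\Pic^0(X)\to\Pic^0(Y)$ is injective and induces an isomorphism on tangent spaces, so it is bijective. As $E$ is a real linear combination of divisors in $\Pic^0(Y)$, we have $E\sim_\R h^*E_0$ with $E_0\equiv0$, and thus $h_*E\sim_\R E_0$.
\end{proof}

\subsection{Extremal rays and real coefficients}

We use the Cone theorem in the following form \cite[Theorem 1.1]{Fuj11}: if $(X,B)$ is a log canonical threefold pair, then each $(K_X+B)$-negative extremal ray is spanned by a curve $C$ with $(K_X+B)\cdot C\geq{-}6$.

The next lemma is needed only when $\Delta$ has irrational coefficients. It is proved by Shokurov's polytope argument; compare \cite[Section 2]{HL20}.

\begin{lem}\label{lem:real}
Let $(X,\Delta)$ be a $\Q$-factorial log canonical threefold pair with ${-}(K_X+\Delta)$ nef. Then $\Delta$ is a convex combination of $\Q$-boundaries $B$ such that ${-}(K_X+B)$ is nef.
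\end{lem}

\begin{proof}
Log canonicity is given by finitely many rational inequalities on the coefficients. Hence $\Delta=\sum r_jB_j$, where $r_j>0$, $\sum r_j=1$, and the $(X,B_j)$ are log canonical pairs with rational coefficients.

Let $R$ be an extremal ray of $\overline{\mathrm{NE}}(X)$ on which some $K_X+B_j$ is positive. Since $(K_X+\Delta)\cdot R\leq0$, another of these divisors is negative on $R$, so $R$ is spanned by a curve. Let $C_R$ be such a curve of minimal degree with respect to a fixed ample divisor. Then $(K_X+B_j)\cdot C_R\geq{-}6$ for all $j$ by the Cone theorem, and $\sum r_j(K_X+B_j)\cdot C_R\leq0$. Thus the rational numbers $(K_X+B_j)\cdot C_R$ are bounded and have bounded denominators, so they take finitely many values as $R$ varies. Therefore, the points $(t_j)$ of the standard simplex for which ${-}(K_X+\sum t_jB_j)$ is nef form a rational polytope. This polytope contains $(r_j)$, and its vertices give the required boundaries.
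\end{proof}

\subsection{Terminal threefolds}

Let $X$ be a $\Q$-factorial terminal threefold. Then $X$ is Cohen--Macaulay and has isolated rational singularities \cite[Chapter 5]{KM98}, and $K_X$ is pseudoeffective if and only if $X$ is not uniruled \cite{BDPP}. We may run a $K_X$-MMP, also over a base, and any such MMP terminates; see \cite{Mor88} and \cite[Chapter 6]{KM98}. For a Cartier divisor $D$, the Riemann--Roch formula \cite[\S10]{Rei87} reads
\begin{equation}\label{eq:RR}
\chi\big(X,\OO_X(D)\big)=\tfrac1{12}D\cdot(D-K_X)\cdot(2D-K_X)+\tfrac1{12}D\cdot c_2(X)+\chi(X,\OO_X).
\end{equation}
The following is \cite[Corollary 6.2]{KMM04}; it is also a special case of \cite[Corollary 1.5]{Ou23}.

\begin{thm}\label{thm:c2}
If $X$ is a $\Q$-factorial terminal threefold with ${-}K_X$ nef, then ${-}K_X\cdot c_2(X)\geq0$.
\end{thm}

\subsection{Morphisms to abelian varieties}

\begin{lem}\label{lem:mukai}
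Let $a\colon X\to A$ be a morphism from a variety of dimension at most $3$ to an abelian variety. Let $\mathcal M$ be a line bundle on $X$ with $a_*\mathcal M\neq0$ and $\chi(X,\mathcal M)\geq0$. Then there exists a numerically trivial line bundle $\mathcal P$ on $X$ such that
$$H^0(X,\mathcal M\otimes\mathcal P)\neq0\quad\text{or}\quad H^2(X,\mathcal M\otimes\mathcal P)\neq0.$$
\end{lem}

\begin{proof}
Assume the contrary. For each $\mathcal Q\in\Pic^0(A)$ we have $\chi(X,\mathcal M\otimes a^*\mathcal Q)=\chi(X,\mathcal M)\geq0$, hence all cohomology groups of $\mathcal M\otimes a^*\mathcal Q$ vanish. By the projection formula and base change, the Fourier--Mukai transform of $\mathbf Ra_*\mathcal M$ is zero. This transform is an equivalence between the derived categories of $A$ and of its dual \cite[Theorem 2.2]{Muk81}. Therefore $\mathbf Ra_*\mathcal M=0$, a contradiction.
\end{proof}

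\section{Proof of Theorem \ref{thm:vanishing}}\label{sec:vanishing}

In this section we show that a non-zero class in $H^1\big(X,\OO_X({-}M)\big)$ defines a projectively flat bundle of rank two, and hence a holomorphic $1$-form with values in $\OO_X(M)$. The forms coming from two values of $t$ turn out to be proportional, and their zeros produce an effective divisor on the ray spanned by $L$.

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Assume for contradiction that there are integral divisors $M\equiv tL$ and $M'\equiv t'L$, with $0<t<t'$, such that both $H^1\big(X,\OO_X({-}M)\big)$ and $H^1\big(X,\OO_X({-}M')\big)$ are non-zero.

\medskip

\emph{Step 1.}
In this step we reduce to the case where $X$ is smooth.

Pick $r>0$ such that $rM$ and $rM'$ are Cartier, and take their local equations on a finite open cover of $X$. Let $\sigma\colon X_1\to X$ be the normalisation of $X$ in the field obtained by adjoining $r$-th roots of these equations. Then $\sigma^*M$ and $\sigma^*M'$ are Cartier, and the trace map shows that $\OO_X({-}M)$ is a direct summand of $\sigma_*\OO_{X_1}({-}\sigma^*M)$. Let $\mu\colon X_2\to X_1$ be a resolution. Together with the Leray spectral sequence, this gives injections
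$$H^1\big(X,\OO_X({-}M)\big)\hookrightarrow H^1\big(X_1,\OO_{X_1}({-}\sigma^*M)\big)\hookrightarrow H^1\big(X_2,\OO_{X_2}({-}\mu^*\sigma^*M)\big),$$
and similarly for $M'$. The divisor $\mu^*\sigma^*L$ is not num-effective by Lemma \ref{lem:descent}, so we may replace $X$ by $X_2$.

Let $n=\dim X$, and fix an ample divisor $H$ and a K\"ahler form $\omega\in c_1(H)$. If $(L,L)>0$, then $H^1\big(X,\OO_X({-}M)\big)=0$ by Kawamata--Viehweg vanishing \cite[Example 4.3.7]{Laz04}. Hence $(L,L)=0$. Since $L\not\equiv0$, Lemma \ref{lem:hodge}(b) shows that
\begin{equation}\label{eq:negative}
(Z,Z)<0\quad\text{for every effective divisor }Z\neq0\text{ with }(Z,L)=0.
\end{equation}

\medskip

\emph{Step 2.}
By assumption there exists a non-split extension
$$0\longrightarrow\OO_X\longrightarrow\mathcal E\longrightarrow\OO_X(M)\longrightarrow0.$$
We claim that $\mathcal E$ is slope stable with respect to $H$.

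Otherwise, there is a saturated invertible subsheaf of $\mathcal E$ of slope at least $\frac12(M,H)>0$. It is not contained in $\OO_X$, so it injects into $\OO_X(M)$. Thus it is isomorphic to $\OO_X(M-Z)$ for an effective divisor $Z$, and $Z\neq0$ as the extension does not split. The slope inequality says that $(M-2Z,H)\geq0$. Since $\mathcal E\otimes\OO_X(Z-M)$ has a section which does not vanish in codimension $1$, we also have
$$(Z-M,Z)=c_2\big(\mathcal E\otimes\OO_X(Z-M)\big)\cdot H^{n-2}\geq0,$$
and therefore $(M-2Z,M-2Z)=4(Z-M,Z)\geq0$. Now Lemma \ref{lem:hodge}(a) yields
$$0\leq(M-2Z,M)={-}2(Z,M).$$
As $M$ is nef, we get $(Z,M)=0$, and thus $(Z,Z)=(Z-M,Z)\geq0$. This contradicts \eqref{eq:negative} and proves the claim.

\medskip

\emph{Step 3.}
In this step we construct a section $\beta\in H^0\big(X,\Omega^1_X\otimes\OO_X(M)\big)$ and a smooth closed form $\theta\in c_1(M)$ such that, in any local trivialisation of $\OO_X(M)$,
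\begin{equation}\label{eq:theta}
\theta=u\,\sqrt{-1}\,\beta\wedge\overline\beta\quad\text{for some positive function }u.
\end{equation}

Being stable, $\mathcal E$ carries a Hermite--Einstein metric \cite{UY86}. We have $c_2(\mathcal E)=0$ and $c_1(\mathcal E)^2\cdot H^{n-2}=0$, so equality holds in the Kobayashi--L\"ubke inequality. Hence the metric is projectively flat \cite[Theorem IV.4.7]{Kob87}: its curvature is a $(1,1)$-form times the identity. Locally, the metric then becomes flat after multiplication by a positive function. Thus $\mathcal E$ has local holomorphic frames consisting of two orthogonal sections of equal length. The change between two such frames induces a holomorphic map to $\operatorname{PGL}(2,\C)$ with values in the totally real subgroup $\operatorname{PU}(2)$, and such a map is locally constant.

In such a frame over an open set $U$, the line subbundle $\OO_X\subseteq\mathcal E$ defines a holomorphic map $g\colon U\to\PP^1$, and
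$$g^*T_{\PP^1}\simeq\HHom(\OO_X,\mathcal E/\OO_X)|_U=\OO_X(M)|_U.$$
On overlaps these maps differ by locally constant elements of $\operatorname{PU}(2)$, compatibly with the above isomorphisms. Hence the differentials $dg\colon T_U\to g^*T_{\PP^1}$ glue to a section $\beta$ of $\Omega^1_X\otimes\OO_X(M)$, and the pullbacks of the Fubini--Study metric on $T_{\PP^1}$ glue to a metric on $\OO_X(M)$. The Chern form $\theta$ of this metric is locally the pullback by $g$ of a positive form on $\PP^1$, which gives \eqref{eq:theta}.

\medskip

\emph{Step 4.}
Let $\beta'$ and $\theta'$ be obtained in the same way from $M'$. Since $L\not\equiv0$, the sections $\beta$ and $\beta'$ are non-zero by \eqref{eq:theta}. Let $Z$ and $Z'$ be the divisorial parts of their zero schemes. The form $\theta'$ vanishes at every point of $Z'$, hence
\begin{equation}\label{eq:zeros}
(Z',M')=\int_{Z'}\theta'\wedge\omega^{n-2}=0.
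\end{equation}
Furthermore,
$$\int_X\theta\wedge\theta'\wedge\omega^{n-2}=(M,M')=0,$$
and by \eqref{eq:theta} the integrand is locally a positive multiple of $|\beta\wedge\beta'|^2\,\omega^n$. Therefore $\beta\wedge\beta'=0$. This means that the images of $\beta\colon\OO_X({-}M)\to\Omega^1_X$ and $\beta'\colon\OO_X({-}M')\to\Omega^1_X$ have the same saturation. Thus $Z-M\sim Z'-M'$, and so
$$Z'-Z\equiv(t'-t)L.$$
Write $Z'-Z=P-Q$, where $P$ and $Q$ are effective and have no common components. Then $P\neq0$ since $(L,H)>0$, and $(P,L)=0$ by \eqref{eq:zeros} since $P\leq Z'$. But then $(P,P)=(P,Q)\geq0$, which contradicts \eqref{eq:negative}.
\end{proof}

\begin{rem}
An exceptional value of $t$ may occur. On Mumford's ruled surface $X\to C$ \cite[Example 1.5.2]{Laz04}, the divisor $L={-}K_{X/C}$ has positive degree on every curve and $L^2=0$. Hence it is not num-effective, whereas $H^1\big(X,\OO_X({-}L)\big)\simeq H^0(C,\OO_C)\neq0$.
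\end{rem}

\section{Nonvanishing on surfaces}\label{sec:surfaces}

In this section we prove two facts in dimension $2$. The first will be applied to fibres of the Albanese morphism, and the second to bases of Mori fibre spaces. We use the classification of surfaces as in \cite{Bea96}.

\begin{lem}\label{lem:fibre}
If $F$ is a smooth uniruled curve or surface with ${-}K_F$ nef, then $H^0\big(F,\OO_F({-}2K_F)\big)\neq0$.
\end{lem}

\begin{proof}
This is clear for $\PP^1$, and for a rational surface Riemann--Roch gives $h^0\big(F,\OO_F({-}K_F)\big)\geq K_F^2+1>0$. Otherwise, $F$ is birationally ruled over a curve $C$ of genus $g\geq1$, and $0\leq K_F^2\leq8(1-g)$. Hence $g=1$ and $F=\PP(\mathcal V)$ for a bundle $\mathcal V$ of rank two on $C$. The direct image of $\OO_F({-}K_F)$ on $C$ is the bundle $\End_0(\mathcal V)$ of trace-free endomorphisms, so we are done if $\mathcal V$ is not simple.

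If $\mathcal V$ is simple, then by \cite{Ati57} it has odd degree and $\mathcal V\simeq\mathcal V\otimes\eta$ for a line bundle $\eta$ of order $2$. This isomorphism gives a non-zero section of $\End_0(\mathcal V)\otimes\eta$, hence of $\OO_F({-}K_F)$ twisted by the pullback of $\eta$. Its square is the required section.
\end{proof}

\begin{prop}\label{prop:surface}
Let $D$ be a nef $\Q$-divisor on a $\Q$-factorial surface $S$. If $K_S\cdot D\leq0$, then $D$ is num-effective.
\end{prop}

\begin{proof}
Assume that $D$ is not num-effective, so that $D^2=0$ and $D\not\equiv0$. By Lemma \ref{lem:descent} we may assume that $S$ is smooth and $D$ is Cartier. After contracting $({-}1)$-curves of $D$-degree zero, we may also assume that there are no such curves. For $m\gg0$ and every numerically trivial line bundle $\mathcal P$ we have
\begin{equation}\label{eq:surface}
H^0\big(S,\OO_S(mD)\otimes\mathcal P\big)=H^2\big(S,\OO_S(mD)\otimes\mathcal P\big)=0,
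\end{equation}
the second vanishing by Serre duality. Thus $\chi(S,\OO_S)-\frac m2K_S\cdot D\leq0$ for $m\gg0$, which gives $K_S\cdot D=0$ and $\chi(S,\OO_S)\leq0$.

We claim that $K_S+3D$ is nef. If not, then by Mori's Cone theorem it is negative on a curve $\ell$ with $0<{-}K_S\cdot\ell\leq3$. Then $D\cdot\ell=0$, so $\ell$ is not a $({-}1)$-curve, and hence $\ell^2\geq0$. This contradicts Lemma \ref{lem:hodge}(b).

Therefore $K_S^2=(K_S+3D)^2\geq0$, and $K_S\equiv cD$ for some $c$ by Lemma \ref{lem:hodge}(b). If $c>0$, then $K_S$ is nef and so $\kappa(S)\geq0$. If $c<0$, then $S$ is uniruled and Lemma \ref{lem:fibre} applies. In both cases $D$ is num-effective, a contradiction. If $c=0$, then $S$ is abelian or bielliptic since $\chi(S,\OO_S)\leq0$. By Lemma \ref{lem:descent} we may pass to an \'etale cover and assume that $S$ is abelian. Then $\chi\big(S,\OO_S(mD)\big)=0$, and \eqref{eq:surface} contradicts Lemma \ref{lem:mukai} applied to the identity of $S$.
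\end{proof}

\section{Terminal threefolds with nef anticanonical bundle}\label{sec:terminal}

In this section we settle the central case of Theorem \ref{thm:main}.

\begin{thm}\label{thm:terminal}
Let $X$ be a uniruled, $\Q$-factorial, terminal threefold. If ${-}K_X$ is nef, then it is num-effective.
\end{thm}

\begin{proof}
Set $L:={-}K_X$ and assume that $L$ is not num-effective. In particular, $L^3=0$. We write $\chi(D)$ for $\chi\big(X,\OO_X(D)\big)$.

\medskip

\emph{Step 1.}
Fix a large even integer $m$ such that $mL$ is Cartier. We claim that for $i\in\{0,2\}$ and for every numerically trivial line bundle $\mathcal P$ we have
\begin{equation}\label{eq:even}
H^i\big(X,\OO_X(mL)\otimes\mathcal P\big)=H^i\big(X,\OO_X(K_X+mL)\big)=0.
\end{equation}
For $i=0$ this holds since $L$ is not num-effective. For $i=2$ the two groups are Serre dual to
$$H^1\big(X,\OO_X({-}(m+1)L)\otimes\mathcal P^{-1}\big)\quad\text{and}\quad H^1\big(X,\OO_X({-}mL)\big),$$
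and these vanish by Theorem \ref{thm:vanishing} as soon as $m$ exceeds the exceptional value of $t$.

\medskip

\emph{Step 2.}
By \eqref{eq:even}, both $\chi(mL)$ and $\chi(K_X+mL)={-}\chi({-}mL)$ are non-positive. On the other hand, \eqref{eq:RR} gives
$$\chi(\pm mL)=\chi(X,\OO_X)\pm\tfrac m{12}L\cdot c_2(X),$$
so that $\chi(mL)-\chi({-}mL)\geq0$ by Theorem \ref{thm:c2}. Therefore
$$\chi(mL)=\chi({-}mL)=\chi(X,\OO_X)=0.$$

\medskip

\emph{Step 3.}
Since $X$ is uniruled, we have $H^3(X,\OO_X)=0$, and thus $H^1(X,\OO_X)\neq0$ by Step 2. Hence the Albanese morphism $a\colon X\to A$ is not constant. Let $F$ be a component of a general fibre of $X\to a(X)$. Then $F$ avoids the finitely many singular points of $X$, so it is smooth and ${-}K_F\sim L|_F$ is nef. As $a$ contracts all rational curves, $F$ is a uniruled curve or surface. Since $m$ is even, Lemma \ref{lem:fibre} shows that $\OO_X(mL)|_F$ has a non-zero section, and so $a_*\OO_X(mL)\neq0$. As $\chi(mL)=0$, Lemma \ref{lem:mukai} now contradicts \eqref{eq:even}.
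\end{proof}

\section{Mori fibre spaces}\label{sec:MMP}

In this section we show that a nef divisor becomes num-effective after adding a suitable multiple of the canonical divisor. Throughout, $X$ is a uniruled, $\Q$-factorial, terminal threefold, and $\Delta$ is a $\Q$-boundary on $X$ such that $N:={-}(K_X+\Delta)$ is nef.

We start with the bases of conic bundles. Much more general statements of this kind are proved in \cite{CZ13,Ou23}, but the case we need is elementary.

\begin{lem}\label{lem:base}
Let $\varphi\colon X\dashrightarrow X'$ be a $K_X$-MMP which ends with a Mori fibre space $f\colon X'\to S$. Then every nef $\Q$-divisor on $S$ is num-effective.
\end{lem}

\begin{proof}
We may assume that $S$ is a surface, and it is $\Q$-factorial by \cite[Proposition 3.36]{KM98}. By Proposition \ref{prop:surface}, and since nef classes are limits of ample ones, it suffices to show that
$$d:=K_S\cdot C\leq0$$
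for a general member $C$ of any very ample linear system on $S$.

The map $\varphi^{-1}$ is an open immersion outside a closed subset $W\subseteq X'$ of dimension at most $1$. The pushforward of an ample divisor on $X$ has stable base locus contained in $W$. Passing to the limit, we see that $\varphi_*N$ is non-negative on every curve not contained in $W$.

By Bertini's theorem, $C$ is a smooth curve in the smooth locus of $S$, the preimage $T:=f^{-1}(C)$ is a smooth surface which contains no curve of $W$, and $B:=(\varphi_*\Delta)|_T$ is a boundary. In particular, $M:=(\varphi_*N)|_T$ is nef. A general fibre $F$ of $T\to C$ is isomorphic to $\PP^1$, and adjunction gives
$$K_{T/C}+B+M\equiv{-}dF.$$
If we contract a $({-}1)$-curve in a fibre and push forward, then this relation persists, $B$ remains a boundary and $M$ remains nef. Thus we may assume that $T$ is a $\PP^1$-bundle over $C$, so that $K_{T/C}^2=0$.

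Assume first that $T$ contains a curve $\Gamma$ with $\Gamma^2<0$. Then $\Gamma$ dominates $C$, and $B\cdot\Gamma\geq\Gamma^2$ since $B$ is a boundary. The Hurwitz formula gives
$${-}d\,(F\cdot\Gamma)\geq(K_{T/C}+\Gamma)\cdot\Gamma=2p_a(\Gamma)-2-(F\cdot\Gamma)\big(2g(C)-2\big)\geq0,$$
hence $d\leq0$. If there is no such curve, then $B$ is nef, and
$$0\leq(B+M)^2=(K_{T/C}+dF)^2={-}4d.\qedhere$$
\end{proof}

\begin{prop}\label{prop:MMP}
For every nef $\Q$-divisor $L$ on $X$ there exists a rational number $s\geq0$ such that $L+sK_X$ is num-effective.
\end{prop}

\begin{proof}
We construct a $K_X$-MMP $X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ and rational numbers $0=s_{-1}\leq s_0\leq s_1\leq\dots$ as follows. Write $K_i$ and $L_i$ for the pushforwards of $K_X$ and $L$ to $X_i$, and assume that $L_i+s_{i-1}K_i$ is nef.

As $X_i$ is uniruled, it has $K_i$-negative extremal rays. Each such ray $R$ is spanned by a curve $C_R$ with $0<{-}K_i\cdot C_R\leq6$. The rational numbers
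$$\frac{L_i\cdot C_R}{{-}K_i\cdot C_R}$$
are at least $s_{i-1}$ and have bounded denominators, so they attain a minimum $s_i$ on some ray $R_i$. By the Cone theorem, $L_i+s_iK_i$ is nef. It is trivial on $R_i$, hence it is the pullback of a nef $\Q$-Cartier divisor under the contraction of $R_i$. If this contraction is birational, we let $X_i\dashrightarrow X_{i+1}$ be the corresponding step of the MMP. Then $L_{i+1}+s_iK_{i+1}$ is nef, and we continue.

The MMP terminates, so for some $k$ the contraction of $R_k$ is a Mori fibre space $X_k\to S$. Set $s:=s_k$. Then $L_k+sK_k$ is the pullback of a nef $\Q$-divisor on $S$, so it is num-effective by Lemma \ref{lem:base}.

Let $p_i\colon Y\to X_i$ be a common resolution of $X_0,\dots,X_k$. For $i<k$, the pullbacks of $L_i+s_iK_i$ and $L_{i+1}+s_iK_{i+1}$ to $Y$ agree, hence
$$p_i^*(L_i+sK_i)-p_{i+1}^*(L_{i+1}+sK_{i+1})=(s-s_i)(p_i^*K_i-p_{i+1}^*K_{i+1}).$$
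The right hand side is effective by \cite[Lemma 3.38]{KM98}. Summing over $i$, we see that $p_0^*(L+sK_X)$ is num-effective, and we conclude by Lemma \ref{lem:descent}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It remains to combine Theorem \ref{thm:terminal} with Proposition \ref{prop:MMP}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We proceed in three steps.

\medskip

\emph{Step 1.}
In this step we reduce to the setting of Section \ref{sec:MMP}.

Running an MMP over $X$ on a resolution, we obtain a birational morphism $\pi\colon Y\to X$ such that $Y$ is $\Q$-factorial and terminal, and $K_Y$ is $\pi$-nef. Write $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$. Then $\Delta_Y\geq0$ by the Negativity lemma \cite[Lemma 3.39]{KM98}, so $(Y,\Delta_Y)$ is a log canonical pair with ${-}(K_Y+\Delta_Y)$ nef. By Lemma \ref{lem:descent} we may replace $(X,\Delta)$ by $(Y,\Delta_Y)$, and by Lemma \ref{lem:real} it then suffices to treat the case where $\Delta$ is a $\Q$-boundary.

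Set $N:={-}(K_X+\Delta)$, and let $H$ be an ample divisor on $X$. If $X$ is not uniruled, then $K_X$ is pseudoeffective. Thus $N\cdot H^2\leq0$, so the nef divisor $N$ is numerically trivial and we are done. From now on we assume that $X$ is uniruled.

\medskip

\emph{Step 2.}
We prove (a). By Proposition \ref{prop:MMP} there exist $s\geq0$ and an effective divisor $G$ such that $N+sK_X\equiv G$, or equivalently,
$$(1-s)N\equiv G+s\Delta.$$
If $s<1$, then $N$ is num-effective. If $s\geq1$, then intersecting this relation with $H^2$ gives $\Delta=0$, and $N={-}K_X$ is num-effective by Theorem \ref{thm:terminal}.

\medskip

\emph{Step 3.}
Finally, we prove (b). Let $L$ be a nef Cartier divisor on $X$. By Proposition \ref{prop:MMP} there exists $s\geq0$ such that $L+sK_X$ is num-effective. Then so is
$$L=(L+sK_X)+sN+s\Delta$$
by (a), and the proof is complete.
\end{proof}

\end{document}
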